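\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\W{{\mathcal W}}
\def\Lap{{\mathcal L}}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title[Exact order of non-uniform bounds]{EXACT ORDER OF NON-UNIFORM BOUNDS \\
IN LOCAL LIMIT THEOREMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error of the Edgeworth expansion for densities of sums of i.i.d. random
vectors is determined up to constant factors, simultaneously in all
$L^p$-norms with regular weights of polynomial growth. In particular, under a
moment of any real order $s \geq 2$ the error is
$o(n^{-(s-2)/2})\,(1+|x|^s)^{-1}$, and a necessary and sufficient condition
for this bound is given. As an application, the exact asymptotics in the
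entropic central limit theorem is found for regularly varying tails of index
between 2 and 4.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider independent copies $X_1,X_2,\dots$ of a random vector $X$ in $\R^d$
with mean zero and identity covariance matrix. Write $\rho_n$ for the density
of $S_n = (X_1+\dots+X_n)/\sqrt n$, when it exists, and $\varphi$ for the
standard normal density.

The moments $\alpha_j(z) = \E\langle z,X\rangle^j$, $z \in \C^d$ (the bracket
is bilinear), determine the cumulants $\gamma_j(z)$, homogeneous of degree $j$,
and the polynomials $P_j$ through the formal identities
$$
\log\Big(1+\sum_{j\geq 2}\frac{\alpha_j}{j!}\Big) = \sum_{j\geq 2}\frac{\gamma_j}{j!},
\qquad
\exp\Big\{\sum_{j\geq 1}\frac{\gamma_{j+2}}{(j+2)!}\,y^j\Big\} = 1+\sum_{j\geq 1}P_j\,y^j.
$$
The polynomial $P_j$ has degree at most $3j$ and the parity of $j$. It depends
on $\alpha_3,\dots,\alpha_{j+2}$, the last moment entering only through the
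summand $\alpha_{j+2}/(j+2)!$. If $\E|X|^m<\infty$ for an integer $m \geq 2$,
the Edgeworth approximation to $\rho_n$ is
\be\label{phim}
\varphi_m = \varphi + \sum_{j=1}^{m-2} q_j\,n^{-j/2}, \qquad q_j = P_j(-\nabla)\varphi.
\en
Two smoothness conditions will be used:

\vskip1mm
(A) \ for some $n_0$, the distribution of $S_{n_0}$ is not singular;

(B) \ for some $n_0$, the vector $S_{n_0}$ has a bounded density.

\vskip1mm
Let $d=1$, $\E|X|^s<\infty$ for a real $s\geq 2$, and $m=[s]$. Assuming (B),
Bobkov, Chistyakov and G\"otze [B-C-G1] proved that, uniformly in $x$,
$(1+|x|^m)(\rho_n-\varphi_m) = o(n^{-(s-2)/2})$ and
\be\label{BCG}
(1+|x|^s)(\rho_n-\varphi_m) = o\big(n^{-(s-2)/2}\big) +
(1+|x|^{s-m})\big(O(n^{-(m-1)/2})+o(n^{-(s-2)})\big).
\en
For noninteger $s$ the last term is unbounded in $x$. Our first theorem
removes it, in every dimension.

\vskip5mm
{\bf Theorem 1.1.} {\it Let $\E|X|^m<\infty$ for an integer $m\geq 2$, and
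assume {\rm (B)}. There is a constant $C$ such that, for all large $n$ and all
$x \in \R^d$,
\be\label{osipov}
|\rho_n(x)-\varphi_m(x)| \leq Cn\,
\E\min\Big\{\frac{|X|^m}{u^m},\frac{|X|^{m+1}}{u^{m+1}}\Big\},
\qquad u=\sqrt n\,(1+|x|).
\en
In particular, if $\E|X|^s<\infty$ and $m=[s]$, then
\be\label{clean}
\sup_x\,(1+|x|^s)\,|\rho_n(x)-\varphi_m(x)| = o\big(n^{-(s-2)/2}\big).
\en
If $S_{n_0}$ merely has a density, then for any $0<c<1$ both relations hold for
certain probability densities $\widetilde\rho_n$ with
$\int|\widetilde\rho_n-\rho_n|\,dx<c^n$ for large $n$.}

\vskip5mm
For integer $s \geq 3$, relation \eqref{clean} is Petrov's theorem [Pe1]; see
[B-RR], Theorems 19.2 and 19.5, for $\R^d$ and for weighted total variation.
Inequality \eqref{osipov} is the analogue for densities of Osipov's inequality
for distribution functions ([Pe2], Chapter VI).

A bound in terms of absolute moments need not give the true size of the error
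for a given law. Our main result finds this size for every law. To state it,
let $\W_N$ ($N \geq 0$) be the class of weights $w(x)=w_0(|x|)$ such that
$w_0(0)=1$, $w_0(t)$ is non-decreasing, and $w_0(t)/(1+t)^N$ is non-increasing.
For $1\leq p\leq\infty$ put
$$
\|f\|_{p,w}=\|wf\|_{L^p(\R^d)}, \qquad \Delta_n=\|\rho_n-\varphi_m\|_{p,w}.
$$
When $p=1$, this is read as a weighted total variation, so that $S_n$ need not
have a density.

Let $k=2[m/2]$ and $Y=X/\sqrt n$. Denote by $P_{k-1,n}$ the polynomial
$P_{k-1}$ in which $\alpha_{k+1}(z)$ is replaced with
$\E\langle z,X\rangle^{k+1}1_{\{|Y|\leq 1\}}$, and set
$$
Q_n = n^{-(k-1)/2}P_{k-1,n} \ \ (m \ {\rm even}), \qquad
Q_n = n^{-(k-1)/2}\,(P_{k-1,n}-P_{k-1}) \ \ (m \ {\rm odd}).
$$
Let $B_n$ be the sum of the moduli of the coefficients of the odd polynomial
$Q_n$, and let
$$
A_n = n\,\E\min\{|Y|^k,|Y|^{k+2}\}, \qquad
\tau_n = n\,\big\|\,\E\,w(Y)\,1_{\{|Y|>1,\ |Y-x|\leq 1\}}\big\|_{L^p(dx)}.
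$$
Only $\tau_n$ depends on $p$ and $w$, and it may be infinite.

\vskip5mm
{\bf Theorem 1.2.} {\it Let $\E|X|^m<\infty$ for an integer $m \geq 2$. Assume
{\rm (B)}, or assume {\rm (A)} and take $p=1$. For all large $n$,
\be\label{upper}
\Delta_n \leq C\,(A_n+B_n+\tau_n).
\en
Conversely, unless $\E|X|^{k+2}<\infty$ and $q_j=0$ for all $m-1\leq j\leq k$,
\be\label{lower}
\Delta_n \geq C^{-1}(A_n+B_n+\tau_n).
\en
The constant $C$ and the threshold for $n$ do not depend on $p\in[1,\infty]$
and $w\in\W_N$.}

\vskip5mm
In the excluded case $\varphi_m=\varphi_{k+2}$, and one applies the theorem with
$k+2$ in place of $m$. This process stops unless $X$ is normal (Remark 6.1), so
the order of $\Delta_n$ is determined in all cases. The smoothness conditions
cannot be weakened. If (A) fails, then $\Delta_n\geq 1$ for $p=1$. If
$\Delta_n<\infty$ for some $n$ and some $p>1$, then (B) holds by Young's
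inequality.

For instance, take $p=\infty$ and $w=(1+|x|)^r$. Then $\tau_n$, and with it
$\Delta_n$, is finite exactly when $\P\{|X-y|\leq 1\}=O(|y|^{-r})$. For $r>s$
this does not follow from $\E|X|^s<\infty$: place masses of order
$l^{-2}2^{-ls}$ near points of norm $2^l$. Hence the power $|x|^s$ in
\eqref{clean} is optimal. On the other hand, if $X$ has a density of order
$(1+|x|)^{-s-d}$ with noninteger $s>2$, and $m=[s]$, then $\Delta_n$ has exact
order $n^{-(s-2)/2}$ for all $0 \leq r\leq s+d$.

When the moments run out, the error is asymptotic to an explicit function. Put
$\Lambda_n = Q_n(-\nabla)\varphi+L_n$, where
$$
L_n(x) = n\,\E\Big[\varphi(x-Y)-\sum_{j=0}^{k}\frac{\langle -Y,\nabla\rangle^j}{j!}\,\varphi(x)
-1_{\{|Y|\leq 1\}}\frac{\langle -Y,\nabla\rangle^{k+1}}{(k+1)!}\,\varphi(x)\Big].
$$

\vskip3mm
{\bf Theorem 1.3.} {\it In the setting of Theorem $1.2$, let
$\E|X|^{k+2}=\infty$. Then
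$$
\|\rho_n-\varphi_m-\Lambda_n\|_{p,w}\leq o(1)\,\|\Lambda_n\|_{p,w}
$$
uniformly in $p$ and $w\in\W_N$.}

\vskip5mm
For distribution functions on the line, leading terms of this kind and the
resulting two-sided bounds, valid up to additive powers of $1/n$, are due to
Hall [H], who continued work of Osipov and Rozovskii; see [H-N] for non-uniform
versions. A Fourier counterpart of $L_n$ appears in Theorem 1.3 of [B-C-G1].
Correction terms for regularly varying densities are computed in [L-B-B-B].

Next we describe all laws for which an expansion such as \eqref{clean} holds.
No moments beyond the second are assumed here.

\vskip5mm
{\bf Theorem 1.4.} {\it Let $s\geq 2$ and $m=[s]$. The following are equivalent.

\vskip1mm
$a)$ Condition {\rm (B)} holds, $\P\{|X|>t\}=o(t^{-s})$, and, if $s$ is an
integer, $\E\langle z,X\rangle^s1_{\{|X|\leq t\}}$ has a finite limit as
$t\to\infty$ for every $z\in\R^d$.

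\vskip1mm
$b)$ For some bounded continuous functions $r_j$ with $r_j(-x)=(-1)^jr_j(x)$,
$$
\sup_x\Big|\rho_n(x)-\varphi(x)-\sum_{j=1}^{m-2}r_j(x)\,n^{-j/2}\Big|
= o\big(n^{-(s-2)/2}\big).
$$

$c)$ The same holds with the factor $1+|x|^s$ under the supremum.

\vskip1mm
\noindent
In this case $r_j=q_j$, where for integer $s$ the moment $\alpha_s$ is the limit
in $a)$.}

\vskip5mm
Tail conditions of this form go back to Ibragimov [I]. For densities on the
line, criteria in the uniform norm were obtained by Ibragimov and Karoblis
(see [K]). Non-uniform rates and criteria for the plain normal approximation
were studied by Basu [Ba] and Maejima [M]. The point of Theorem 1.4 is that the
full weight $|x|^s$ is available at every order and in every dimension.

The bound \eqref{BCG} was developed for the study of the relative entropy
$D(S_n)=\int\rho_n\log(\rho_n/\varphi)\,dx$. For $d=1$ and $2<s<4$, it is shown
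in [B-C-G2] that $\E|X|^s<\infty$ and $D(S_{n_0})<\infty$ imply
$D(S_n)=o((n\log n)^{-(s-2)/2})$, and examples are built which come within a
factor $(\log n)^{\eta}$, $\eta>1$, of this rate. As our weights may depend on
$n$, we can find the exact asymptotics.

\vskip5mm
{\bf Theorem 1.5.} {\it Let $\P\{|X|>t\}$ be regularly varying with index $-s$,
$2<s<4$, and let $D(S_{n_0})<\infty$ for some $n_0$. Then
$$
D(S_n) = (1+o(1))\ n\log n\ \P\big\{|X|^2>(s-2)\,n\log n\big\}.
$$}

\vskip1mm
The proofs do not use fractional calculus. We expand the law of $S_n$ according
to the number of summands exceeding $\sqrt n$, and keep all terms. The truncated
summands are treated by Laplace transforms, which yields errors decaying like
$e^{-|x|}$, so that the weight acts only on the large summands. Truncation
combined with exponential moments is a standard device in large deviations,
cf. [N]. The material is arranged as follows.

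\vskip2mm
{\it Contents}

\vskip1mm
1.\, Introduction.

2.\, Weights and convolutions.

3.\, Binomial decomposition over large summands.

4.\, Edgeworth-type expansion for truncated summands.

5.\, The leading term.

6.\, Proof of Theorems 1.1--1.3.

7.\, Proof of Theorem 1.4.

8.\, Proof of Theorem 1.5.

\vskip5mm
\section{{\bf Weights and Convolutions}}

From now on, $k \geq 2$ is even and $\E|X|^k<\infty$. The constants $C$ may
change from line to line. They may depend on the law of $X$, on $m$, $N$ and on
the choices fixed in Section 3, but never on $n,p,w,x,z$. The same applies to
the threshold in the words ``for large $n$''. A density is identified with its
measure, and $\|\sigma\|$ is the mass of a positive measure $\sigma$.

Let $F$ and $\mu$ be the laws of $X$ and $Y$. Write $\mu=\mu_0+\nu$, where $\nu$
is the restriction of $\mu$ to $\{|y|>1\}$. With $\chi$ the indicator of the
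closed unit ball,
$$
\tau_n=n\,\|(w\nu)*\chi\|_p, \qquad n\|\nu\|\leq\min\{A_n,d\}.
$$

Every $w\in\W_N$ is continuous and satisfies $1\leq w(x)\leq(1+|x|)^N$, as well
as
$$
w(x+y)\leq w(x)(1+|y|)^N, \qquad
w(x_1+\dots+x_l)\leq l^N\big(w(x_1)+\dots+w(x_l)\big).
$$
Hence, for any positive measure $\sigma$ and $l\geq 1$,
\be\label{wconv}
w\cdot(\nu^{*l}*\sigma)\leq l^{N+1}\,(w\nu)*\nu^{*(l-1)}*\big((1+|\cdot|)^N\sigma\big).
\en

\vskip3mm
{\bf Lemma 2.1.} {\it With $C=C(d,N)$, for all $l\geq 1$,
\be\label{tau1}
n\,\|\nu^{*l}*e^{-|\cdot|}\|_{p,w}\leq C\,l^{N+1}\|\nu\|^{l-1}\tau_n,
\en
\be\label{tau2}
\tau_n\leq Cn\,\|\nu*\chi\|_{p,w}, \qquad \tau_n\leq Cn\,\E\,w(Y)1_{\{|Y|>1\}}.
\en
In particular, $\tau_n\leq CA_n$ when $w=1$.}

\vskip3mm
{\bf Proof.} We have $(1+|x|)^Ne^{-|x|}\leq C\,(\chi*e^{-|\cdot|/2})(x)$, so
\eqref{tau1} follows from \eqref{wconv} and Young's inequality. The first bound
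in \eqref{tau2} holds because $w(y)\leq 2^Nw(x)$ for $|x-y|\leq 1$. The second
is again Young's inequality. \qed

\vskip3mm
On the line, the next lemma follows from a theorem of Caravenna [C].

\vskip3mm
{\bf Lemma 2.2.} {\it Assume {\rm (B)} and put $n_1=(d+1)n_0$. Then
$\mu^{*n_1}\leq\chi*G$ for a positive measure $G$ with $\|G\|\leq Cn^{d/2}$.}

\vskip3mm
{\bf Proof.} Let the density of $F^{*n_0}$ be bounded by $M$. For
$j\in{\bf Z}^d$ let $h_j$ be its restriction to the cube $j+[0,1)^d$, and
$a_j=\int h_j$. With $q=(d+1)/d$ we have
$\|h_j\|_q\leq M^{1/(d+1)}a_j^{d/(d+1)}$, and by H\"older's inequality
$$
\sum_j a_j^{\frac d{d+1}}\leq\Big(\sum_j(1+|j|)^2a_j\Big)^{\frac d{d+1}}
\Big(\sum_j(1+|j|)^{-2d}\Big)^{\frac 1{d+1}}\leq C.
$$
By Young's inequality, $h_{j_0}*\dots*h_{j_d}$ is bounded by
$\|h_{j_0}\|_q\cdots\|h_{j_d}\|_q$. It is supported in a cube of side $d+1$,
which is covered by $C(d)$ unit balls. Summing over $j_0,\dots,j_d$ gives
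$F^{*n_1}\leq\chi*G_0$ with $\|G_0\|\leq C$. Now rescale and use
$\chi(\sqrt n\,x)\leq\chi(x)$. \qed

\vskip5mm
\section{{\bf Binomial Decomposition over Large Summands}}

Assume (A). We first extract a bounded component, in the manner of [S-M] and
[B-C-G1]. Let $F_R$ be the restriction of $F$ to $\{|x|\leq R\}$. Since
$F_R^{*n_0}\to F^{*n_0}$ in variation, we can fix $R$ and a measure
$H\leq F_R^{*n_0}$ with a bounded density and with mass $a\in(0,1)$. Put $b=1-a$
and fix a number $c$ with
$$
b^{1/(2n_0)}<c<1.
$$
If $S_{n_0}$ has a density, then $b$, and hence $c$, may be taken arbitrarily
small.

Let $\eta$ be the image of $H$ under $x\mapsto x/\sqrt n$. For $n\geq R^2$ we
have $\mu_0^{*n_0}=\eta+\theta$ with $\theta\geq 0$ and $\|\theta\|\leq b$.
Given $n/2\leq j\leq n$, write $j=n_0J+j'$ with $0\leq j'<n_0$. Then
$\mu_0^{*j}=g_j+\sigma_j$, where
$$
g_j=\mu_0^{*j'}*\sum_{l=2}^J\binom Jl\eta^{*l}*\theta^{*(J-l)}, \qquad
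\sigma_j=\mu_0^{*j'}*(\theta+J\eta)*\theta^{*(J-1)}.
$$
Here $g_j\geq 0$ is a continuous function with compact support. The law of $S_n$
splits as $\mu^{*n}=f_n+\Sigma_n$, with
\begin{align}
f_n &= \sum_{0\leq l\leq n/2}\binom nl\nu^{*l}*g_{n-l}, \label{fn}\\
\Sigma_n &= \sum_{0\leq l\leq n/2}\binom nl\nu^{*l}*\sigma_{n-l}
+\sum_{n/2<l\leq n}\binom nl\nu^{*l}*\mu_0^{*(n-l)}. \nonumber
\end{align}
We define $\widetilde\rho_n=f_n/\int f_n$.

\vskip3mm
{\bf Lemma 3.1.} {\it For large $n$, $\Sigma_n\leq\mu^{*n_0}*K_n$ for a positive
measure with $\|K_n\|\leq c^n$. If $p=1$, or if {\rm (B)} holds, then also
$\|\Sigma_n\|_{p,w}\leq c^n(1+\tau_n)$.}

\vskip3mm
{\bf Proof.} Let $\omega$ be the sum of $w\nu$ and the unit mass at the origin.
Each term of $\Sigma_n$ has the form $\binom nl\nu^{*l}*\sigma$, with $\sigma$
supported in $\{|x|\leq n\}$. By \eqref{wconv}, and trivially for $l=0$,
$$
w\cdot(\nu^{*l}*\sigma)\leq(n+1)^{2N+1}\,\omega*\nu^{*(l-1)_+}*\sigma.
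$$
Let $n_1=(d+1)n_0$. If $l\leq n/2$, then $J\geq n/(2n_0)-1$. Since
$\theta^{*(d+1)}\leq\mu^{*n_1}$, the measure $\sigma$ is at most $\mu^{*n_1}$
convolved with a measure of mass at most $nb^{J-d-2}$. If $l>n/2$, then
$\nu^{*(l-1)}*\sigma$ is at most $\mu^{*n_1}$ convolved with a measure of mass
at most $(d/n)^{n/2-1-n_1}$. As
$\sum_l\binom nl\|\nu\|^{(l-1)_+}\leq 1+ne^d$, we obtain
$$
w\Sigma_n\leq\omega*\mu^{*n_1}*K, \qquad
\|K\|\leq Cn^C\big(b^{n/(2n_0)}+2^n(d/n)^{n/2}\big).
$$
For $w=1$ we have $\|\omega\|\leq 2$, which gives the first assertion. For the
second, use $\|\omega\|\leq 1+C\tau_n$ when $p=1$. Under (B), use Lemma 2.2,
which gives
$\|\omega*\mu^{*n_1}\|_p\leq Cn^{d/2}\|\omega*\chi\|_p\leq Cn^{d/2}(1+\tau_n)$.
\qed

\vskip5mm
\section{{\bf Edgeworth-type Expansion for Truncated Summands}}

The remainder terms will be expressed through
$$
\beta_n=n\,\E|Y|^{k+1}1_{\{|Y|\leq 1\}}, \qquad \ep_n=n^{-1/2}+A_n+\beta_n, \qquad
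\delta_n=\ep_n(A_n+\beta_n)+n^{-k/2}.
$$
By dominated and monotone convergence,
\be\label{An}
A_n+\beta_n=o\big(n^{-(k-2)/2}\big), \qquad
n^{k/2}A_n=\E\min\{n|X|^k,|X|^{k+2}\}\uparrow\E|X|^{k+2}.
\en
In particular $\ep_n\to 0$, and
$n^{k/2}A_n\geq 2^{-k}\,\E|X|^21_{\{|X|\geq 1/2\}}\geq 2^{-k-1}$.

\vskip3mm
{\bf Lemma 4.1.} {\it Always $\delta_n\leq CA_n$. If $\E|X|^{k+2}=\infty$, then
$\delta_n=o(A_n)$.}

\vskip3mm
{\bf Proof.} Given $K\geq 1$, split $\beta_n=\beta'+\beta''$ according to
$|X|\leq K$ or $|X|>K$. Then $\beta'\leq CKn^{-(k-1)/2}$ and
$n^{-1/2}\beta''\leq A_n/K$. By Cauchy's inequality,
$(\beta'')^2\leq A_n\,\E|X|^k1_{\{|X|>K\}}$. Since $k-1\geq k/2$,
$$
\delta_n\leq\big(2\ep_n+K^{-1}+2\,\E|X|^k1_{\{|X|>K\}}\big)A_n+CK^2n^{-k/2}.
$$
For the first claim take $K=1$. For the second, divide by $A_n$, let
$n\to\infty$ using \eqref{An}, and then let $K\to\infty$. \qed

\vskip3mm
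We use the Laplace transform $\Lap\sigma(z)=\int e^{\langle z,x\rangle}\sigma(dx)$
at points $z=u+it$ with $u,t\in\R^d$ and $|u|\leq 1$. Write
$$
Z=1+|z|, \qquad z^2=\langle z,z\rangle, \qquad \zeta=\langle z,Y\rangle, \qquad
\psi=\Lap\mu_0.
$$
Note that $\Lap(P(-\nabla)\varphi)=P(z)e^{z^2/2}$ for any polynomial $P$, and
$|e^{z^2/2}|\leq e^{(1-|t|^2)/2}$. If $f$ is continuous and $e^{|x|}f(x)$ is
integrable, Fourier inversion gives
\be\label{inv}
|f(x)|\leq e^{-|x|}\sup_{|u|\leq 1}\int|\Lap f(u+it)|\,dt.
\en

The function $L_n^0=L_n-n\nu*\varphi$ has transform $h(z)e^{z^2/2}$, where
$$
h(z)=n\,\E\Big(e^\zeta-\sum_{j=0}^{k+1}\frac{\zeta^j}{j!}\Big)1_{\{|Y|\leq 1\}}
-n\,\E\sum_{j=0}^k\frac{\zeta^j}{j!}\,1_{\{|Y|>1\}}.
$$
On $\{|Y|\leq 1\}$ we have $|{\rm Re}\,\zeta|\leq 1$. So Taylor's formula and
\eqref{inv} yield, with $C=C(d,k)$,
\be\label{L0}
|h(z)|\leq CA_nZ^{k+2}, \qquad |L_n^0(x)|\leq CA_ne^{-|x|}.
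\en

\vskip3mm
{\bf Lemma 4.2.} {\it There is $\kappa>0$ such that, whenever
$Z\leq\kappa\sqrt n$,
\be\label{psi1}
|\psi-1|\leq CZ^2/n, \qquad |\psi|^n\leq e^{1-3|t|^2/8},
\en
\be\label{psi2}
\Big|\psi^n-e^{z^2/2}\Big(1+\sum_{j=1}^{k-2}\frac{P_j}{n^{j/2}}
+\frac{P_{k-1,n}}{n^{(k-1)/2}}+h\Big)\Big|\leq C\delta_n\,e^{-|t|^2/4}.
\en}

\vskip1mm
{\bf Proof.} The modulus of $e^\zeta1_{\{|Y|\leq 1\}}-1-\zeta-\zeta^2/2$ is at
most $C\min\{Z^2|Y|^2,Z^3|Y|^3\}$. Therefore
$$
|n(\psi-1)-z^2/2|\leq CZ^2\,\E|X|^2\min\{1,\kappa|X|\}.
$$
This gives the first bound in \eqref{psi1}. For small $\kappa$ it follows that
$|\psi-1|\leq 1/2$ and $n|\log\psi-(\psi-1)|\leq C\kappa^2Z^2$. Thus, if $\kappa$
is small enough, $\Gamma=n\log\psi-z^2/2$ satisfies
\be\label{Gamma}
|\Gamma|\leq Z^2/16\leq 1/2+|t|^2/8.
\en
This proves the second bound in \eqref{psi1}.

Let $O^*(y)$ denote a quantity bounded by $CZ^Cy$. Put
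$\Pi=1+\sum_{j=2}^k\alpha_j/j!$. By the definition of $h$,
$$
\psi(z)=\Pi\Big(\frac z{\sqrt n}\Big)+\frac rn, \qquad
r=h+\frac{n\,\E\,\zeta^{k+1}1_{\{|Y|\leq 1\}}}{(k+1)!}=O^*(A_n+\beta_n).
$$
The segment joining $\Pi(z/\sqrt n)$ and $\psi(z)$ lies within distance
$CZ^2/n\leq 1/2$ of 1, if $\kappa$ is small. Hence
$n\log\psi=n\log\Pi(z/\sqrt n)+r+O(|r|Z^2/n)$.

Let $\gamma_j^0$ and $P_j^0$ be computed with all moments of order above $k$ set
equal to zero. Expanding the analytic function $\log\Pi$ near the origin, we get
$$
\Gamma=W+r+O^*(\delta_n), \qquad
W=\sum_{j=1}^{k-1}\frac{\gamma^0_{j+2}}{(j+2)!}\,n^{-j/2}=O^*(n^{-1/2}).
$$
It follows that $\Gamma=O^*(\ep_n)$, that $\Gamma^k=O^*(\delta_n)$, and that
$\Gamma^l=W^l+O^*(\delta_n)$ for $2\leq l<k$. Using \eqref{Gamma} and
$|e^\Gamma-\sum_{l<k}\Gamma^l/l!|\leq|\Gamma|^ke^{|\Gamma|}$, we find
$$
e^\Gamma=\sum_{l=0}^{k-1}\frac{W^l}{l!}+r+O^*(\delta_n)\,e^{|t|^2/8}
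=1+\sum_{j=1}^{k-1}\frac{P_j^0}{n^{j/2}}+r+O^*(\delta_n)\,e^{|t|^2/8}.
$$
Here $P_j^0=P_j$ for $j\leq k-2$, and
$n^{-(k-1)/2}P^0_{k-1}+r=n^{-(k-1)/2}P_{k-1,n}+h$. Multiplication by $e^{z^2/2}$
gives \eqref{psi2}. \qed

\vskip3mm
{\bf Proposition 4.3.} {\it Assume {\rm (A)}. For large $n$, all $x$, and
$n/2\leq j\leq n$,
\be\label{g1}
g_j(x)\leq Ce^{-|x|}, \qquad |g_{n-1}(x)-\varphi(x)|\leq C\ep_ne^{-|x|},
\en
\be\label{g2}
\big|\,g_n-\varphi_k-n^{-(k-1)/2}P_{k-1,n}(-\nabla)\varphi-L_n^0\,\big|(x)
\leq C\delta_ne^{-|x|}.
\en}

\vskip1mm
{\bf Proof.} Let $\widehat H$ be the Fourier transform of $H$. As $H$ has
compact support, $\Lap\eta(z)=\widehat H(t/\sqrt n)+O(n^{-1/2})$ uniformly in
$z$. Also $|\psi(z)|\leq\psi(u)=1+O(1/n)$, so
$$
|\Lap\theta(z)|\leq\Lap\theta(u)=\psi(u)^{n_0}-\Lap\eta(u)=b+O(n^{-1/2}).
$$
Hence $\psi^j-\Lap g_j=\Lap\sigma_j$ is exponentially small in $n$, uniformly in
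$z$ and $j$. So is the integral of its modulus over the region
$\{t:Z\leq\kappa\sqrt n\}$, whose volume is $O(n^{d/2})$.

Outside this region, $\xi=t/\sqrt n$ satisfies $|\xi|\geq\kappa/2$. For a
suitable real $\vartheta$,
$$
a-|\widehat H(\xi)|=\int\big(1-\cos(\langle\xi,x\rangle-\vartheta)\big)H(dx).
$$
The part of the ball $|x|\leq n_0R$ where the integrand is less than $y \in (0,1)$
is covered by $C|\xi|$ slabs of width $C\sqrt y/|\xi|$. Its $H$-measure is thus
at most $C\sqrt y$. Fixing a small $y$, we get $a-|\widehat H(\xi)|\geq 1/C$.
Consequently $|\Lap\eta|+|\Lap\theta|\leq 1-1/C$ there, for large $n$. Now
$$
|\Lap g_j|\leq CJ^2\,|\Lap\eta|^2\big(|\Lap\eta|+|\Lap\theta|\big)^{J-2},
$$
and $\int|\Lap\eta(u+it)|^2dt\leq Cn^{d/2}$ by Plancherel's theorem. So the
integral of $|\Lap g_j|$ over $\{t:Z>\kappa\sqrt n\}$ is exponentially small.
The same holds for the transforms of the approximating functions in
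\eqref{g1}--\eqref{g2}, which are bounded by $CZ^Ce^{-|t|^2/2}$.

It remains to use \eqref{inv} and Lemma 4.2 in the inner region. The bound
\eqref{psi2} gives \eqref{g2}. For \eqref{g1}, note that
$|\psi|^j\leq e^{1-3|t|^2/16}$, that
$|\psi^{n-1}-\psi^n|\leq C|\psi|^{n-1}Z^2/n$, and that
$|\psi^n-e^{z^2/2}|\leq C\ep_ne^{-|t|^2/4}$ by \eqref{psi2}. \qed

\vskip5mm
\section{{\bf The Leading Term}}

In this section $\E|X|^m<\infty$ and $k=2[m/2]$.

\vskip3mm
{\bf Proposition 5.1.} {\it Assume {\rm (A)}. For large $n$, all
$p\in[1,\infty]$ and $w\in\W_N$,
\be\label{rem}
\|\widetilde\rho_n-\varphi_m-\Lambda_n\|_{p,w}\leq C(\delta_n+\ep_n\tau_n).
\en
If $p=1$, or if {\rm (B)} holds, the same is true with $\rho_n$ in place of
$\widetilde\rho_n$.}

\vskip3mm
{\bf Proof.} For both parities of $m$,
$$
\varphi_m+\Lambda_n=\varphi_k+n^{-(k-1)/2}P_{k-1,n}(-\nabla)\varphi+L_n^0+n\nu*\varphi.
$$
By \eqref{fn} and Proposition 4.3, $|f_n-\varphi_m-\Lambda_n|$ is therefore at
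most
$$
C\delta_ne^{-|\cdot|}+C\ep_n\,n\nu*e^{-|\cdot|}
+C\sum_{l\geq 2}\frac{n^l}{l!}\,\nu^{*l}*e^{-|\cdot|}.
$$
Since $n\|\nu\|\leq\ep_n\leq 1$ for large $n$, \eqref{tau1} gives \eqref{rem} for
$f_n$. In the same way $\|f_n\|_{p,w}\leq C(1+\tau_n)$. By Lemma 3.1, passing
from $f_n$ to $\widetilde\rho_n$, or to $\rho_n$ in the stated cases, costs at
most $Cc^n(1+\tau_n)$. This is absorbed by the right-hand side of \eqref{rem}.
\qed

\vskip3mm
The next statement shows that the three parts of $\Lambda_n$ cannot cancel. We
write $\asymp$ for two-sided bounds with constant factors.

\vskip3mm
{\bf Proposition 5.2.} {\it There is an even Schwartz function $\Xi$ on $\R^d$
such that, with constants depending only on $d$, $m$ and $N$,
\be\label{size}
\Big|\int\Xi\Lambda_n\,dx\Big|\asymp A_n, \qquad
\|\Lambda_n\|_{p,w}\asymp A_n+B_n+\tau_n.
\en}

\vskip1mm
{\bf Proof.} By \eqref{L0},
\be\label{Lam}
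\|L_n\|_p\leq CA_n, \qquad |\Lambda_n-n\nu*\varphi|\leq C(A_n+B_n)\,e^{-|\cdot|}.
\en
Since $Q_n(-\nabla)\varphi$ is odd, $\int\Xi\Lambda_n=\int\Xi L_n$ for even
$\Xi$. Together with \eqref{tau1}, this gives both upper bounds.

Fix a smooth radial function $\phi\geq 0$ with compact support, $\phi\not\equiv 0$,
and put $\Xi(x)=\int e^{i\langle t,x\rangle}\phi(t)e^{|t|^2/2}\,dt$. Terms that
are odd in $t$ integrate to zero against $\phi$, so
$$
\int\Xi L_n\,dx=n\,\E\int\phi(t)\,c_k(\langle t,Y\rangle)\,dt, \qquad
c_k(y)=\cos y-\sum_{j=0}^{k/2}\frac{(-1)^jy^{2j}}{(2j)!}.
$$
The even function $(-1)^{k/2+1}c_k$ is the $k$-fold integral of $1-\cos y$ from
the origin. It is thus positive for $y\neq 0$. It behaves like $y^{k+2}/(k+2)!$
at zero and like $y^k/k!$ at infinity, so it is at least
$C^{-1}\min\{y^k,y^{k+2}\}$. As $\phi$ is radial,
$$
\Big|\int\Xi L_n\,dx\Big|\geq C^{-1}A_n\int\phi(t)\min\{t_1^k,t_1^{k+2}\}\,dt.
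$$
This proves the first relation. By H\"older's inequality,
$A_n\leq C\|\Lambda_n\|_p$, with $C$ independent of $p$.

Next, $Q_n$ has degree at most $3k$. By the equivalence of norms in a
finite-dimensional space, and by \eqref{Lam},
$$
B_n\leq C\,\|Q_n(-\nabla)\varphi\|_{L^1([0,1]^d)}\leq C\big(\|\Lambda_n\|_p+A_n\big).
$$
Finally, $\chi\leq C\varphi$, so \eqref{tau2} and \eqref{Lam} give
$\tau_n\leq C(\|\Lambda_n\|_{p,w}+A_n+B_n)$. Since $w\geq 1$, the three estimates
yield the remaining lower bound. \qed

\vskip5mm
\section{{\bf Proof of Theorems 1.1--1.3}}

Theorem 1.3 and the upper bound \eqref{upper} follow at once from Propositions
5.1--5.2 and Lemma 4.1.

\vskip3mm
{\bf Proof of \eqref{lower}.} By \eqref{fn} and \eqref{g1}, for large $n$,
\be\label{onejump}
\mu^{*n}\geq n\nu*g_{n-1}\geq C^{-1}n\nu*\chi.
\en
In view of \eqref{tau2}, $\tau_n=\infty$ implies $\Delta_n=\infty$. So let
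$\tau_n<\infty$. If $\E|X|^{k+2}=\infty$, then \eqref{lower} follows from
Theorem 1.3 and \eqref{size}.

Suppose $\E|X|^{k+2}<\infty$, and let $j$ be the smallest index in $[m-1,k]$ with
$q_j\neq 0$. Apply \eqref{upper} with $k+2$ in place of $m$ and with $w=1$. By
\eqref{An} for this larger index, $\|\rho_n-\varphi_{k+2}\|_p=o(n^{-k/2})$. Hence
$\Delta_n\geq C^{-1}n^{-j/2}$.

On the other hand, $A_n\leq Cn^{-k/2}$, and the coefficients of
$n^{-(k-1)/2}(P_{k-1,n}-P_{k-1})$ are at most
$Cn\,\E|Y|^{k+1}1_{\{|Y|>1\}}\leq Cn^{-k/2}$. Thus $B_n\leq Cn^{-k/2}$, except
when $m=k$ and $q_{k-1}\neq 0$, in which case $B_n\leq Cn^{-(k-1)/2}$ and
$j=k-1$. In all cases $A_n+B_n\leq C\Delta_n$. Finally, \eqref{rem} and
\eqref{size} give $\tau_n\leq C(\Delta_n+A_n+\ep_n\tau_n)$, so
$\tau_n\leq C\Delta_n$ for large $n$. This completes the proof of Theorem 1.2.
\qed

\vskip3mm
{\bf Proof of Theorem 1.1.} For $v\geq 1$ put
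$J_n(v)=n\,\E\min\{v|Y|^m,|Y|^{m+1}\}$. Clearly $A_n\leq J_n(1)$. For even $m$,
$B_n\leq C(n^{-(m-1)/2}+\beta_n)$, and for odd $m$,
$B_n\leq Cn\,\E|Y|^m1_{\{|Y|>1\}}$. In both cases $B_n\leq CJ_n(1)$.

Given $x$, let $v=1+|x|$ and choose
$$
p=\infty, \qquad w(y)=\min\{1+|y|,v\}^{m+1}\in\W_{m+1}.
$$
By \eqref{tau2}, $\tau_n\leq CJ_n(v)$. Under (B), $\rho_n$ is continuous for
$n\geq 2n_0$, and \eqref{upper} gives
$v^{m+1}|\rho_n(x)-\varphi_m(x)|\leq CJ_n(v)$. This is \eqref{osipov}.

If $\E|X|^s<\infty$ with $m\leq s<m+1$, the expectation in \eqref{osipov} is
$o(u^{-s})$ as $u\to\infty$, by dominated convergence. This gives \eqref{clean}.

By Proposition 5.1, the same argument applies to $\widetilde\rho_n$ under (A). If
$S_{n_0}$ has a density, then
$\int|\widetilde\rho_n-\rho_n|\leq 2\|\Sigma_n\|\leq 2c^n$, and $c$ may be
chosen arbitrarily small. \qed

\vskip3mm
{\bf Remark 6.1.} Suppose that the excluded case of Theorem 1.2 occurs for all
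of the indices $m,k+2,k+4,\dots$ Then $X$ has all moments, and $P_j=0$ for
$j\geq m-1$. If $\gamma_{j+2}$ were the first non-zero cumulant of order at least
3, then $P_{lj}$ would have the non-zero top-degree part
$(\gamma_{j+2}/(j+2)!)^l/l!$ for every $l\geq 1$. So all these cumulants vanish,
and $X$ is normal.

\vskip3mm
{\bf Remark 6.2.} Under (B) one may take $R^2=2n_0d$, and let $H$ be the multiple
of $F_R^{*n_0}$ of mass $1/2$. The proofs then show that the constant and the
threshold in \eqref{osipov} depend only on $d$, $m$, $n_0$, a bound for
$\rho_{n_0}$, and a bounded majorant of $t\mapsto\E|X|^m1_{\{|X|>t\}}$ vanishing
at infinity. Hence \eqref{clean} is uniform over the same classes of laws as
\eqref{BCG}.

\vskip5mm
\section{{\bf Proof of Theorem 1.4}}

Suppose that $\P\{|X|>t\}=o(t^{-s})$. Integration by parts shows that, for
$0<s_1<s<s_2$,
\be\label{weak}
\E\min\{(|X|/u)^{s_1},(|X|/u)^{s_2}\}=o(u^{-s}), \qquad u\to\infty.
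\en
Suppose in addition that (B) holds and $s$ is an odd integer. Take $k=s-1$,
$p=\infty$ and $w=(1+|x|)^s$. Then both $A_n$ and
$\tau_n\leq Cn\sup_{t\geq 1}t^s\,\P\{|Y|>t\}$ are $o(n^{-(s-2)/2})$. Since
$\|L_n\|_{p,w}\leq C(A_n+\tau_n)$, Proposition 5.1, applied with $k$ in place of
$m$, gives
\be\label{odd}
\big\|\rho_n-\varphi_k-n^{-(s-2)/2}P_{k-1,n}(-\nabla)\varphi\big\|_{\infty,w}
=o\big(n^{-(s-2)/2}\big).
\en

\vskip2mm
{\bf The implication} $a)\Rightarrow c)$. For noninteger $s$, combine
\eqref{osipov} with \eqref{weak}. For even $s$, condition $a)$ gives
$\E|X|^s<\infty$, and \eqref{clean} applies. For odd $s$, the polynomials
$P_{k-1,n}$ converge, and \eqref{odd} applies. In each case we may take
$r_j=q_j$, and the coefficients of such an expansion are unique.

Obviously $c)$ implies $b)$.

\vskip2mm
{\bf The implication} $b)\Rightarrow a)$. Condition (B) is immediate. Let $k$ be
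the largest even integer with $k\leq s$ and $\E|X|^k<\infty$. We claim that
\be\label{claim}
A_n=o\big(n^{-(s-2)/2}\big).
\en
If $\E|X|^{k+2}<\infty$, then $s<k+2$ and $A_n=O(n^{-k/2})$, which suffices.
Otherwise, put $I_n=\int\Xi\,(\rho_n-\varphi_k)\,dx$. For $w=1$ the right-hand
side of \eqref{rem} is $o(A_n)$, so $|I_n|\asymp A_n$ by \eqref{size}. By $b)$
and the parity of $r_j$ and $q_j$,
$$
I_n=\pi(1/n)+o\big(n^{-(s-2)/2}\big)
$$
for a polynomial $\pi$ of degree at most $(s-2)/2$. If $\pi\neq 0$, then
$A_n\asymp n^{-l}$ for an integer $l$. This is impossible, because
$n^{k/2}A_n\to\infty$ and $n^{k/2-1}A_n\to 0$ by \eqref{An}. So $\pi=0$, and
\eqref{claim} follows.

Since $n\,\P\{|X|>\sqrt n\}\leq A_n$, we get $\P\{|X|>t\}=o(t^{-s})$. Since
$A_n\geq C^{-1}n^{-k/2}$, we also get $k>s-2$. For even $s$ this means
$\E|X|^s<\infty$.

For odd $s$ we have $k=s-1$, and \eqref{odd} holds. The term containing
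$P_{k-1,n}$ is $o(n^{-(k-2)/2})$ by \eqref{An}. Comparison with $b)$ shows first
that $r_j=q_j$ for $j\leq k-2$, and then that
$P_{k-1,n}(-\nabla)\varphi\to r_{k-1}$ uniformly. Hence the truncated moments of
order $s$ converge along $t=\sqrt n$. They converge along all $t$, because
$(n+1)^{s/2}\,\P\{|X|>\sqrt n\}\to 0$. \qed

\vskip5mm
\section{{\bf Proof of Theorem 1.5}}

Take $m=k=2$, and put
$$
T=\sqrt{(s-2)\log n}, \qquad V_n=nT^2\,\P\{|Y|>T\}, \qquad
G_\lambda(x)=\tfrac12\,(|x|^2-\lambda^2T^2)_+ \quad (\lambda>0).
$$
We have to show that $D(S_n)/V_n\to 1/(s-2)$. By Karamata's theorem and Potter's
bounds ([B-G-T], Sections 1.5--1.6), and since $2<s<4$,
\be\label{kar1}
n\,\E\,G_\lambda(Y)=n\int_{\lambda T}^\infty t\,\P\{|Y|>t\}\,dt
=(1+o(1))\,\frac{\lambda^{2-s}}{s-2}\,V_n,
\en
\be\label{kar2}
n\,\E|Y|^2\min\{|Y|,T\}^2\leq CT^2V_n, \qquad
A_n\asymp n\,\P\{|Y|>1\}=o(T^2V_n).
\en
Both $A_n$ and $V_n$ are of the form $e^{-T^2/2+o(T^2)}=n^{-(s-2)/2+o(1)}$. Also
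$B_n\leq C\beta_n\leq n^{-\min\{1,s-2\}/2+o(1)}$, so $B_n^2=o(V_n)$. Fix
$0<\ep<1/8$.

\vskip3mm
{\bf The lower bound.} We use the variational inequality
$D(S_n)\geq\int g\rho_n-\log\int e^g\varphi$ with $g=(1-\ep)G_{1+\ep}$. Here
$$
\log\int e^g\varphi\leq\int_{|x|>(1+\ep)T}e^g\varphi
\leq e^{-(1+\ep)^2T^2/2+o(T^2)}=o(V_n).
$$
Put $\lambda=(1+\ep)/(1-\ep)$. For $|x|\leq\ep T$ we have
$G_{1+\ep}(y+x)\geq(1-\ep)^2G_\lambda(y)$. Moreover,
$\int_{|x|\leq\ep T}g_{n-1}\to 1$ by \eqref{g1}. So \eqref{onejump} gives
$\int g\rho_n\geq(1-o(1))(1-\ep)^3\,n\,\E\,G_\lambda(Y)$. By \eqref{kar1},
letting $\ep\to 0$, we get $\liminf D(S_n)/V_n\geq 1/(s-2)$.

\vskip3mm
{\bf Passage to $\widetilde\rho_n$.} This step is similar to Lemma 2.2 of
[B-C-G2]. Let $\widetilde D_n=\int\widetilde\rho_n\log(\widetilde\rho_n/\varphi)$
and $\Phi(y)=y\log(1+y)$. By the convexity of relative entropy,
$$
D(S_n)\leq\widetilde D_n+\int\Phi(\Sigma_n)+\int\Sigma_n\log\frac1\varphi
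+\|\Sigma_n\|\log\frac1{\|\Sigma_n\|}.
$$
The last two terms are exponentially small, by Lemma 3.1 with $p=1$ and
$w=(1+|x|)^2$. Next,
$\int\Phi(\rho_{n_0})\leq\int\rho_{n_0}\log(1+\rho_{n_0}/\varphi)\leq D(S_{n_0})+1$,
so $\int\Phi(\mu^{*n_0})\leq C\log n$ by scaling. The function $\Phi$ is convex
and increasing, with $\Phi(0)=0$. Hence Lemma 3.1 and Jensen's inequality give
$\int\Phi(\Sigma_n)\leq Cc^n\log n$. Thus $D(S_n)\leq\widetilde D_n+o(V_n)$.

\vskip3mm
{\bf The upper bound.} Write
$$
\widetilde\rho_n=\varphi+Q+r, \qquad Q=Q_n(-\nabla)\varphi, \qquad r=n\nu*\varphi+r'.
$$
By \eqref{rem} with $w=1$ and by \eqref{Lam}, $\|r\|_1+\|r\|_\infty\leq CA_n$.
Now take $p=1$ and
$$
w(x)=(1+|x|)^2\min\{1+|x|,T\}^2\in\W_4.
$$
By \eqref{rem}, \eqref{L0}, \eqref{tau2} and \eqref{kar2},
$\|r'\|_{1,w}\leq C(A_n+\ep_n\tau_n)=o(T^2V_n)$. As
$G_\lambda\leq C(\lambda)\,T^{-2}w$, it follows that
\be\label{rprime}
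\int G_\lambda|r'|=o(V_n) \qquad {\rm for\ every} \ \lambda>0.
\en

We have $\widetilde D_n=\int\varphi\,\Psi((Q+r)/\varphi)$, where
$\Psi(y)=(1+y)\log(1+y)-y$ satisfies
$$
\Psi(y)\leq y^2, \qquad \Psi(y)\leq|y|\big(1+\log(1+|y|)\big) \qquad (y\geq-1).
$$
Let $\Omega=\{|x|>(1-\ep)T,\ |Q|<\ep|r|\}$. By the first inequality, the
complement of $\Omega$ contributes at most
$$
C(\ep)\int\frac{Q^2}\varphi+2\int_{|x|\leq(1-\ep)T}\frac{r^2}\varphi
\leq C(\ep)B_n^2+CA_n^2\,e^{(1-\ep)^2T^2/2}=o(V_n).
$$
On $\Omega$ we have $|Q+r|\leq(1+\ep)|r|\leq CA_n$ and, for large $n$,
$$
1+\log(1+CA_n/\varphi)\leq G_1+o(T^2)\leq G_{1-2\ep}.
$$
By the second inequality for $\Psi$ and by \eqref{rprime},
$$
\widetilde D_n\leq(1+\ep)\,n\iint G_{1-2\ep}(y+x)\,\varphi(x)\,dx\,\nu(dy)+o(V_n).
$$
Define $\lambda>0$ by $(1+\ep)\lambda^2=(1-2\ep)^2-\ep$. From
$|y+x|^2\leq(1+\ep)|y|^2+(1+1/\ep)|x|^2$ we get
$$
G_{1-2\ep}(y+x)\leq(1+\ep)\,G_\lambda(y)+\big((1+1/\ep)|x|^2-\ep T^2\big)_+.
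$$
The last term contributes at most $A_ne^{-T^2/C(\ep)}=o(V_n)$ for large $n$.
By \eqref{kar1},
$$
\limsup_{n\to\infty} D(S_n)/V_n\leq(1+\ep)^2\lambda^{2-s}/(s-2).
$$
Letting $\ep\to 0$ completes the proof. \qed

\end{document}
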